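\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\s}{{\sf S}}
\newcommand{\A}{{\sf A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\dbl}{\mathrm{dbl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Md}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title[The decomposition matrix of 2-part spin representations]{The decomposition matrix of 2-part spin representations of symmetric groups in characteristic 2}
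\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the determination of the decomposition numbers in characteristic 2 of the spin representations of symmetric groups labeled by partitions with at most 2 parts. In particular we find the multiplicity of the basic spin module in each of them.
\end{abstract}

\maketitle

\section{Introduction}

The decomposition numbers of the Specht modules $S^{(n-a,a)}$ of the symmetric group $\s_n$ were found by James, see \cite[Theorem 24.15]{JamesBook}. For integers $\ell\geq 1$ and $m$, put $g_{\ell,m}=1$ if $0\leq m<2^k\leq\ell$ for some $k$ and every power of $2$ in the binary expansion of $m$ also occurs in that of $\ell$. Put $g_{\ell,m}=0$ otherwise. In characteristic 2 James' formula reads
\[[S^{(n-a,a)}:D^{(n-b,b)}]=g_{n-2b+1,a-b}.\]

This paper solves the corresponding problem for spin representations in characteristic 2. A strict partition $\la$ of $n$ labels either one irreducible complex spin representation $S(\la,0)$ of a double cover of $\s_n$, or two of them, $S(\la,\pm)$, which have the same reduction modulo 2. The composition factors of the reduction are irreducible $\s_n$-modules $D^\mu$. Their labels are related to $\la$ by doubling \cite{ben,bo}, where $\dbl(\la)$ is obtained from $\la$ by replacing each non-zero part $x$ by the two parts $\lceil(x+1)/2\rceil,\lfloor(x-1)/2\rfloor$. The module $D^{\dbl(n)}$ is the basic spin module.

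Wales \cite{Wales} decomposed $S((n),\eps)$ and $S((n-1,1),\eps)$. The following summarises what Morotti proved for arbitrary partitions with at most 2 parts.

\begin{thm}\cite[Theorems 1.1, 1.4, 1.5, 1.6]{m3}\label{T0}
Let $p=2$ and $0\leq a<n/2$.
\begin{enumerate}
\item Each composition factor of $S((n-a,a),\eps)$ is of the form $D^{(n-b,b)}$ with $n-2b\geq 3$ or of the form $D^{\dbl(n-b,b)}$ with $b\geq 0$.
\item For $n-2b\geq 3$ there is a closed formula for $[S((n-a,a),\eps):D^{(n-b,b)}]$. This multiplicity is $0$ if $\dbl(n-a,a)$ is a $2$-regular partition.
\item There is a closed formula for $[S((n-a,a),\eps):D^{\dbl(n-b,b)}]$ when $b\geq 1$, provided that $b$ is odd or $n\not\equiv 0\Md 4$.
\item If $n\equiv 0\Md 4$ and $b$ is even with $2\leq b\leq n/2-4$, then
\[[S((n-a,a),\eps):D^{\dbl(n-b,b)}]\leq 2g_{n-2b-3,a-b}+2g_{n-2b-3,a-b-3}.\]
\end{enumerate}
\end{thm}

Two families of columns of the decomposition matrix were thus left open. For the columns in (iv), equality was proved in \cite{m3} under additional 2-adic conditions, which settle about half of these columns. For the column of the basic spin module, \cite{m3} gives neither a formula nor a bound. We determine both families.

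\begin{thm}\label{t1}
Let $p=2$, $n\equiv 0\Md 4$ and $0\leq a<n/2$. If $b$ is even and $2\leq b\leq n/2-4$, then
\[[S((n-a,a),\eps):D^{\dbl(n-b,b)}]=2g_{n-2b-3,a-b}+2g_{n-2b-3,a-b-3}.\]
\end{thm}

\begin{thm}\label{t2}
Let $p=2$, $1\leq a<n/2$ and $d=[S((n-a,a),\eps):D^{\dbl(n)}]$.
\begin{enumerate}
\item If $n$ is odd, then $d=1$ if $4$ divides $a$ or $n-a$, and $d=0$ otherwise.
\item If $n\equiv 2\Md 4$, then $d=2$ if $a$ is even, and $d=0$ otherwise.
\item If $n\equiv 0\Md 4$, then
\[d=\begin{cases}
2&\text{if }a\equiv 0\Md 4,\text{ or if }n\equiv 0\Md 8\text{ and }a=n/2-1,\\
0&\text{if }a\equiv 2\Md 4,\\
1&\text{otherwise.}
\end{cases}\]
\end{enumerate}
\end{thm}

Since $S((n),\eps)$ reduces to $D^{\dbl(n)}$, every decomposition number of every spin representation with at most 2 parts is now known in characteristic 2. By Theorem \ref{T0}(ii) and \cite[Theorem 1.2]{ben}, the rows for which $\dbl(n-a,a)$ is 2-regular form an invertible triangular system. So the Brauer characters of all the modules $D^{\dbl(n-b,b)}$ are determined as well. For instance $\dim D^{(9,7,3,1)}=404736$.

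Our starting point is the method by which Morotti \cite{m4} proved row and column removal theorems for spin decomposition numbers. Spin representations are first replaced by tensor products of Specht modules with the basic spin module. The basic spin module is then replaced by a linear combination of the permutation modules $M^{(n-y,y)}$. We choose the coefficients in this combination to be proportional to powers of an 8th root of unity. A column of the spin decomposition matrix then becomes a specialisation of the character of a tilting module for $\SL_4$, and Donkin's tensor product theorem gives Theorem \ref{t1}. Evaluations of tilting characters at roots of unity of 2-power order have been used for other purposes in \cite{be,cou}.

The tensor product theorem does not apply to the basic spin column, and neither does column removal. We compute that column by induction on $n$, using Theorem \ref{t1} and a calculation in a Clifford algebra.

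Sections \ref{s2} and \ref{s3} contain notation and results on decomposition numbers and branching. In Section \ref{s4} we express spin decomposition numbers through tilting characters, which are evaluated in Section \ref{s5}. In Section \ref{s6} we study tensor products with the basic spin module. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s7} and \ref{s8}.

\section{Basic notation}\label{s2}

Modules are taken over $\F=\overline{\F}_2$, and complex representations are identified with their reductions modulo 2 in the Grothendieck group. For Specht modules $S^\la$, permutation modules $M^\la$ and irreducible modules $D^\mu$ we follow \cite{JamesBook}. An arrow $\da$ without subscript means restriction from $\s_n$ to $\s_{n-1}$.

For $1\leq b<n/2$, the composition $\dbl(n-b,b)$ is a 2-regular partition exactly when $n-2b\geq 5$, or $n-2b=4$ and $b$ is odd. For such $b$ we write $D_{n,b}:=D^{\dbl(n-b,b)}$. We also write $B_n:=D^{\dbl(n)}$.

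Let $c_n:=1$ for $n$ even and $c_n:=2$ for $n$ odd. In the Grothendieck group define
\[Z_{n,0}:=[S((n),\eps)],\qquad Z_{n,a}:=c_n[S((n-a,a),\eps)]\quad(1\leq a<n/2),\]
and $Z_{n,a}:=0$ for all other integers $a$.

We will work with Laurent polynomials in a variable $t$. For $k\geq 0$ let
\[\br k:=t^k+t^{-k},\qquad \chi_k:=t^k+t^{k-2}+\ldots+t^{-k},\]
and let $\chi_{-1}:=0$. We write $f^{(r)}$ for $f(t^r)$. The following identities will be used without further reference:
\[\br k\chi_j=\chi_{j+k}+\chi_{j-k}\ \ (j\geq k-1),\qquad \br1\chi_j^{(2)}=\chi_{2j+1},\qquad \br1\br2\chi_j^{(4)}=\chi_{4j+3}.\]
The column of the decomposition matrix belonging to an irreducible $\F\s_n$-module $D$ is recorded by
\[f_D:=\sum_{0\leq a<n/2}[Z_{n,a}:D]\,\chi_{n-2a-1}.\]

For the groups $\GL_m$ and $\SL_m$ over $\F$, we denote by $L(\la)$ and $T(\la)$ the irreducible module and the indecomposable tilting module of highest weight $\la$, see \cite{don,jan}. The character of the tilting module for $\SL_2$ of highest weight $k$ is denoted by $\tau_k$. It is the sum of $\chi_k$ and some $\chi_j$ with $j<k$ and $j\equiv k\Md 2$. Finally $s_\la$ and $m_\la$ are the Schur and the monomial symmetric polynomials, and $\la'$ is the conjugate of $\la$.

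\section{Decomposition numbers and branching}\label{s3}

The first three lemmas are known results, specialised to the partitions that we need.

\begin{lemma}\label{spin}
We have $Z_{n,0}=[B_n]$. For $0\leq y\leq n/2$ and $0\leq a<n/2$,
\begin{align*}
[S^{(n-y,y)}\otimes B_n]&=Z_{n,y}+Z_{n,y-1},\\
Z_{n,a}\da&=c_n(Z_{n-1,a}+Z_{n-1,a-1})\qquad(n\geq 2).
\end{align*}
\end{lemma}

\begin{proof}
The first statement is in \cite{ben,Wales}. The formulas are the 2-part cases of \cite[Theorem 9.3]{s} and \cite[Theorem 8.1]{s}.
\end{proof}

\begin{lemma}\label{blocks}
The representation $S((n-a,a),\eps)$ lies in the block of $B_n$ if and only if $4$ divides $n$ or $a(n-a)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 4.1]{bo}, the block of $S(\la,\eps)$ is given by the 2-core of its double. Two strict partitions of $n$ give the same 2-core exactly when they have the same value of
\[|\{i:\la_i\equiv 1\Md 4\}|-|\{i:\la_i\equiv 3\Md 4\}|.\]
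Now compare $(n-a,a)$ with $(n)$.
\end{proof}

Let $\mu$ be 2-regular with $h$ non-zero parts. The \emph{word} of $\mu$ is the sequence of the residues modulo 2 of $\mu_1-1,\ldots,\mu_h-h$. For $i\in\{0,1\}$, consider in each initial segment of the word the number of letters $i$ minus the number of other letters. The $i$-normal nodes of $\mu$ are the last nodes of those rows at which this difference reaches a new positive maximum. Let $\eps_i(\mu)$ be their number, and let $\tilde e_i\mu$ be obtained by removing the lowest of them. Let $e_0,e_1$ be the $i$-restriction functors, so that $V\da\cong e_0V\oplus e_1V$.

\begin{lemma}\cite[Theorems 11.2.7, 11.2.10]{KBook}\label{kl}
If $\eps_i(\mu)=0$ then $e_iD^\mu=0$. Otherwise $[e_iD^\mu:D^{\tilde e_i\mu}]=\eps_i(\mu)$ and $\eps_i(\tilde e_i\mu)=\eps_i(\mu)-1$, while every other composition factor $D^\nu$ of $e_iD^\mu$ has $\eps_i(\nu)<\eps_i(\mu)-1$. The map $\tilde e_i$ is injective where it is defined. All composition multiplicities of $e_i^2D^\mu$ are even.
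\end{lemma}

For $n\equiv 0\Md 4$ put
\[I_n:=\{b:b\equiv 3\Md 4,\ 3\leq b\leq n/2-3\}.\]

\begin{lemma}\label{res}
Let $n\geq 4$.
\begin{enumerate}
\item Let $D\not\cong B_n$ be a composition factor of some $S((n-a,a),\eps)$ in the block of $B_n$, and assume that $[D\da:B_{n-1}]>0$. Then either $n\equiv 0\Md 4$ and $D\cong D_{n,b}$ with $b\in I_n$, or $n\equiv 1\Md 4$ and $D\cong D_{n,b+1}$ with $b\in I_{n-1}$.
\item If $n\equiv 0\Md 4$ and $b\in I_n$, then
\[[D_{n+1,b+1}\da:B_n]\equiv[D_{n,b}\da:B_{n-1}]\Md 2.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose first that $D=D^{(x,y)}$ with $x-y\geq 3$. The labels of the composition factors of $D\da$ dominate $(x-1,y)$, so $x-y=3$. But then $(x,y)$ and $\dbl(n)=(x-1,y+1)$ have different residue contents, a contradiction. By Theorem \ref{T0}(i) we may therefore assume that $D=D_{n,b}$.

A part of $\la$ congruent to $0,1,2,3$ modulo 4 contributes the letters $01,00,10,11$ respectively to the word of $\dbl(\la)$. The last letter is omitted if the part is 1 or 2. Put $i=0$ if $n\equiv 0,1\Md 4$ and $i=1$ otherwise. Then $\tilde e_i\dbl(n)=\dbl(n-1)$. Since $D$ lies in the block of $B_n$, the factor $B_{n-1}$ occurs in $e_iD$, and Lemma \ref{kl} gives
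\[\eps_i(\dbl(n-b,b))>\eps_i(\dbl(n)).\]
By Lemma \ref{blocks} the possible words are as follows.
\[\begin{array}{c|c|c|l|l}
n\bmod 4&i&\eps_i(\dbl(n))&b\bmod 4&\text{word of }\dbl(n-b,b)\\\hline
0&0&1&0,\ 1,\ 2,\ 3&0101,\ 1100,\ 1010,\ 0011\\
1&0&2&0,\ 1&0001,\ 0100\\
2&1&1&0,\ 2&1001,\ 0110\\
3&1&2&0,\ 3&1101,\ 0111
\end{array}\]
The inequality holds only for the words $0011$ and $0001$.

(ii) The partition $\mu=\dbl(n-b,b+1)$ has word $0001$. So $\eps_0(\mu)=3$ and $\tilde e_0\mu=\dbl(n-b,b)$. By Lemma \ref{kl}, $e_0D^\mu$ has three composition factors $D_{n,b}$, and all the others have $\eps_0\leq 1$. Among the others, only $B_n$ can contribute $B_{n-1}$ on applying $e_0$ again, and it contributes it once. Hence the even number $[e_0^2D^\mu:B_{n-1}]$ equals $3[D_{n,b}\da:B_{n-1}]+[D_{n+1,b+1}\da:B_n]$.
\end{proof}

\section{Linear combinations for basic spin modules}\label{s4}

We recall three facts on tilting modules from \cite{don,erd}, see also \cite[Chapter E]{jan}. First, if $\mu$ is a 2-regular partition with at most $m$ parts, then for $\GL_m$
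\begin{equation}\label{E1}
\ch T(\mu)=\sum_\la[S^\la:D^\mu]\,s_\la(x_1,\ldots,x_m).
\end{equation}
Second, Donkin's reciprocity between tilting modules and irreducible modules can be written as
\begin{equation}\label{E2}
\prod_{i=1}^m\prod_j(1+x_iw_j)=\sum_\la\ch T(\la)(x)\,\ch L(\la')(w).
\end{equation}
Here the number of variables $w_j$ is arbitrarily large, and $\la$ runs over the partitions with at most $m$ parts. Third, $\tau_0=1$, $\tau_{2j+1}=\br1\tau_j^{(2)}$ and $\tau_{2j+2}=\br1^2\tau_j^{(2)}$ for $j\geq 0$. Applying these formulas twice gives
\begin{equation}\label{E3}
\begin{aligned}
\tau_{4j+3}&=\br1\br2\tau_j^{(4)},&\qquad\tau_{4j+4}&=\br1^2\br2\tau_j^{(4)},\\
\tau_{4j+5}&=\br1\br2^2\tau_j^{(4)},&\tau_{4j+6}&=\br1^2\br2^2\tau_j^{(4)}.
\end{aligned}
\end{equation}
By \eqref{E1} with $m=2$, in the Grothendieck group with Laurent polynomial coefficients,
\begin{equation}\label{E4}
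\sum_{0\leq y\leq n/2}\chi_{n-2y}[S^{(n-y,y)}]=\sum_{0\leq y<n/2}\tau_{n-2y}[D^{(n-y,y)}].
\end{equation}

Let $\zeta=e^{\pi i/4}$. Put $\kappa_n:=2$ for $n$ even and $\kappa_n:=\sqrt2$ for $n$ odd. The next lemma is a symmetric form of \cite[Theorem 4.3]{m4}.

\begin{lemma}\label{bs}
For $n\geq 1$,
\[\kappa_n[B_n]=\sum_{0\leq y\leq n/2}\chi_{n-2y}(\zeta)[S^{(n-y,y)}]=\sum_{y=0}^n\zeta^{n-2y}[M^{(n-y,y)}].\]
\end{lemma}

\begin{proof}
At $t=\zeta$ we have $\br1=\sqrt2$ and $\br2=0$. So $\tau_1(\zeta)=\sqrt2$ and $\tau_2(\zeta)=2$, while $\tau_k(\zeta)=0$ for $k\geq 3$ by \eqref{E3}. The first equality now follows from \eqref{E4}. The second is Young's rule.
\end{proof}

Let $\xi:=(\zeta t,\zeta^{-1}t,\zeta t^{-1},\zeta^{-1}t^{-1})$. The product of its entries is 1, so characters of $\SL_4$ can be evaluated at $\xi$.

\begin{thm}\label{link}
Let $n\geq 1$ and let $D=D^\mu$ be an irreducible $\F\s_n$-module. Then
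\[\br1f_D=\sum_{0\leq y<n/2}[D^{(n-y,y)}\otimes B_n:D]\,\tau_{n-2y}.\]
If $\mu$ has at most $4$ parts, then $\kappa_n\br1f_D=\ch T(\mu)(\xi)$.
\end{thm}

\begin{proof}
By Lemma \ref{spin},
\[\br1f_D=\sum_{0\leq y\leq n/2}[S^{(n-y,y)}\otimes B_n:D]\,\chi_{n-2y}.\]
Together with \eqref{E4} this gives the first formula.

The entries of $\xi$ are the products of an entry of $(t,t^{-1})$ with an entry of $(\zeta,\zeta^{-1})$. So the usual description of Kronecker products by Schur functions \cite[I.7]{mac} gives
\[s_\la(\xi)=\sum_{0\leq y,z\leq n/2}[S^{(n-y,y)}\otimes S^{(n-z,z)}:S^\la]\,\chi_{n-2y}(t)\,\chi_{n-2z}(\zeta),\]
where the multiplicities are taken in characteristic 0. Multiply by $[S^\la:D]$ and sum over $\la$. The left-hand side becomes $\ch T(\mu)(\xi)$ by \eqref{E1}, and the right-hand side becomes $\kappa_n\br1f_D$ by Lemma \ref{bs}.
\end{proof}

\section{Tilting modules}\label{s5}

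Let $\omega_1,\omega_2,\omega_3$ be the fundamental weights of $G=\SL_4$ and let $\rho$ be their sum. The Steinberg module $\St=T(\rho)$ has dimension 64 and character $\prod_{i<j}(x_i+x_j)$. We identify $\gamma=\gamma_1\gamma_2\gamma_3\in\{0,1\}^3$ with the weight $\sum\gamma_i\omega_i$, and we define symmetric polynomials $q_\gamma$ in four variables by the second column of the following table. The other columns are explained in the proofs below.
\[\begin{array}{c|c|c|c|c}
\gamma&q_\gamma&q_\gamma(1,1,1,1)&\ell_\gamma&q_\gamma(\xi)\\\hline
000&1&1&64&1\\
100,\ 001&m_1,\ m_{111}&4&20&\sqrt2\br1\\
010&m_{11}&6&14&\br1^2\\
110,\ 011&m_{21},\ m_{221}&12&4&\sqrt2\br3\\
101&m_{211}&12&6&2\br2\\
111&m_{321}+2m_{2211}&36&1&2\br1\br3
\end{array}\]

The next lemma amounts to Donkin's tilting module conjecture for $\SL_4$ in characteristic 2, which is known, see \cite{bnps}. We include a proof because it also gives the characters.

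\begin{lemma}\label{tmc}
For $\gamma\in\{0,1\}^3$ and $j\geq 0$,
\[\ch T(\rho+\gamma+2j\omega_2)=\ch\St\cdot q_\gamma\cdot\ch T(j\omega_2)(x_1^2,\ldots,x_4^2).\]
\end{lemma}

\begin{proof}
We first construct a tilting module $N_\gamma$ with character $\ch\St\cdot q_\gamma$. Exterior powers of the natural module are tilting, and so are tensor products of tilting modules. This deals with the first three rows of the table. For the other rows use the identities
\begin{align*}
m_1m_{11}&=m_{21}+3m_{111},&m_{11}m_{111}&=m_{221}+3m_{2111},\\
m_1m_{111}&=m_{211}+4m_{1111},&m_{21}m_{111}&=(m_{321}+2m_{2211})+3m_{3111}.
\end{align*}
By Brauer's formula, $\ch\St\cdot m_\nu$ is the sum of the Weyl characters of the weights $\rho+\nu^*$, where $\nu^*$ runs over the rearrangements of $\nu$. For $\GL_4$, with $\rho=(3,2,1,0)$, two such weights can be linked only if the corresponding $\nu$ have the same number of odd entries. So in each identity the last term can be split off by the linkage principle. This gives the remaining modules $N_\gamma$.

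The highest weight of $N_\gamma$ is $\rho+\gamma$, so $T(\rho+\gamma)$ is a summand of it. Let $G_1$ be the first Frobenius kernel and let $w_0$ be the longest element of the Weyl group. The restriction of $T(\rho+\gamma)$ to $G_1$ is injective and has as a summand the injective hull $Q_\gamma$ of $L(\rho+w_0\gamma)$, see \cite[E.8, E.9]{jan}. Moreover $\dim L(\rho+w_0\gamma)\leq\ell_\gamma$. This follows from Weyl's dimension formula, together with the fact that the 15-dimensional adjoint module has a trivial composition factor.

The weights $\rho+w_0\gamma$ are all the restricted weights. Therefore
\[2^{15}=\sum_\gamma\dim L(\rho+w_0\gamma)\dim Q_\gamma\leq 64\sum_\gamma\ell_\gamma\,q_\gamma(1,1,1,1)=64\cdot 512.\]
Equality holds, so $T(\rho+\gamma)=N_\gamma$ and this module is indecomposable over $G_1$. By \cite[Proposition 2.1]{don}, it follows that $T(\rho+\gamma+2j\omega_2)$ is the tensor product of $T(\rho+\gamma)$ with the Frobenius twist of $T(j\omega_2)$.
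\end{proof}

\begin{lemma}\label{twist}
For $j\geq 0$ we have $\ch T(j\omega_2)(\xi_1^2,\ldots,\xi_4^2)=\tau_j^{(4)}$.
\end{lemma}

\begin{proof}
The squares of the entries of $\xi$ are $\pm it^2$ and $\pm it^{-2}$. With these values the left-hand side of \eqref{E2} for $m=4$ is $\prod_k(1+t^4w_k^2)(1+t^{-4}w_k^2)$. By \eqref{E2} for $m=2$, this equals
\[\sum_{\alpha=(\alpha_1,\alpha_2)}\tau_{\alpha_1-\alpha_2}^{(4)}\,\ch L(\alpha')(w_1^2,w_2^2,\ldots).\]
By Steinberg's tensor product theorem, the last factor is the character of $L(2\alpha')$. Further $2\alpha'=(\alpha_1,\alpha_1,\alpha_2,\alpha_2)'$. Now compare the coefficients of $\ch L((j,j)')$.
\end{proof}

We can now compute all the columns labeled by doubles of partitions with exactly 2 parts. Apart from the last row of the table, the result is equivalent to \cite[Theorem 1.5]{m3}.

\begin{thm}\label{columns}
If $D=D_{n,b}$, then $f_D$ is given by the following table, in which $j\geq 0$.
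\[\begin{array}{c|c|l}
b&n-2b&f_D\\\hline
\text{odd}&4j+4&\br1\br2\,\tau_j^{(4)}\\
\text{any}&4j+5&2\br1^2\br2\,\tau_j^{(4)}\\
\text{odd}&4j+6&\br1^3\br2\,\tau_j^{(4)}\\
\text{even}&4j+6&2\br1\br2^2\,\tau_j^{(4)}\\
\text{any}&4j+7&2\br1\br2\br3\,\tau_j^{(4)}\\
\text{even}&4j+8&2\br1^2\br2\br3\,\tau_j^{(4)}
\end{array}\]
\end{thm}

\begin{proof}
Let $\mu=\dbl(n-b,b)$. Both $\mu_1-\mu_2$ and $\mu_3-\mu_4$ are 1 or 2. So, as a weight of $\SL_4$, we can write $\mu=\rho+\gamma+2j\omega_2$ with $\gamma\in\{0,1\}^3$ and $j\geq 0$. Here $\gamma_1=1$ exactly when $n-b$ is even, $\gamma_3=1$ exactly when $b$ is even, and
\[n-2b=4j+4+\gamma_1+2\gamma_2+\gamma_3.\]
At $\xi$ we have
\[m_1=m_{111}=\sqrt2\br1,\quad m_{11}=\br1^2,\quad m_{1111}=1,\quad m_{3111}=0,\quad \ch\St=2\br1^2\br2.\]
The four identities in the proof of Lemma \ref{tmc} then give the values $q_\gamma(\xi)$ listed at the start of this section. By Theorem \ref{link} and Lemmas \ref{tmc} and \ref{twist},
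\[\kappa_nf_D=2\br1\br2\,q_\gamma(\xi)\,\tau_j^{(4)}.\]
Substituting these values proves the theorem.
\end{proof}

We end the section with a lemma on characters of $\SL_2$. Compare \cite{cd} for the corresponding tilting modules.

\begin{lemma}\label{free}
For $r\geq 0$, the character $\theta_r:=\chi_r+\chi_{r-2}+\chi_{r-4}+\ldots$, which ends with $\chi_1$ or $\chi_0$, is a sum of pairwise distinct $\tau_j$.
\end{lemma}

\begin{proof}
Put $\theta_{-1}:=0$. We have $\chi_{2k+1}=\br1\chi_k^{(2)}$ and $\chi_{2k+2}+\chi_{2k}=\br1^2\chi_k^{(2)}$. So for $k\geq 0$,
\[\theta_{2k+1}=\br1(\theta_k+\theta_{k-1})^{(2)},\qquad\theta_{2k}=\br1^2\theta_{k-1}^{(2)}+\delta\tau_0,\]
where $\delta=1$ for $k$ even and $\delta=0$ for $k$ odd. The indices of the $\tau_j$ in $\theta_k$ and in $\theta_{k-1}$ have different parities. The lemma follows by induction from the formulas for $\tau_{2j+1}$ and $\tau_{2j+2}$.
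\end{proof}

\section{Tensor products with basic spin modules}\label{s6}

In this section we show that $B_n$ is not a composition factor of $D^{(n-y,y)}\otimes B_n$ when $n\equiv 0\Md 4$ and $y\in I_n$. We first show that it is not a submodule.

\begin{lemma}\label{hom}
If $n\equiv 0\Md 4$ and $2\leq y<n/2$, then
\[\Hom_{\s_n}(B_n,D^{(n-y,y)}\otimes B_n)=0.\]
\end{lemma}

\begin{proof}
Irreducible $\F\s_n$-modules are self-dual and $D^{(n-y,y)}$ is a quotient of $S^{(n-y,y)}$. So it is enough to prove that every homomorphism $\phi:S^{(n-y,y)}\to\End_\F(B_n)$ is zero.

Let $v_1,\ldots,v_n$ be the standard basis of $\F^n$. Let $H$ be the space of vectors with coordinate sum 0, modulo the span of $v_1+\ldots+v_n$. Since $4$ divides $n$, the quadratic form $\sum_{i<j}x_ix_j$ induces a non-degenerate form on $H$. Its Clifford algebra $C$ is a full matrix algebra. It is generated by the images $r_{ij}$ of the vectors $v_i+v_j$, and $r_{ij}^2=1$.

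The assignment $(i,j)\mapsto r_{ij}$ makes the irreducible $C$-module into $B_n$. Indeed, $C$ is a quotient of the reduction modulo 2 of the Clifford algebra of the root lattice of type $A_{n-1}$, and that algebra affords the basic spin representation. So $\End_\F(B_n)\cong C$, where $\s_n$ acts by permuting indices.

For $u\in H$, the commutator with $u$ is the derivation of $C$ which extends the linear form $(u,-)$ on $H$. Let $K$ be a subspace of $H$, and extend a basis of $K^\perp$ to a basis of $H$. The commutators with a suitable basis of $K$ then act on ordered monomials as the partial derivatives with respect to the added basis vectors. So the centraliser of $K$ in $C$ is generated by $K^\perp$.

We identify $M^{(n-y,y)}$ with the span of the square-free monomials of degree $y$ in $v_1,\ldots,v_n$. Then $S^{(n-y,y)}$ is generated by the polytabloid
\[e=(v_1+v_2)(v_3+v_4)\cdots(v_{2y-1}+v_{2y}).\]
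Put $r_i:=r_{2i-1,2i}$ for $1\leq i\leq y$. The element $\phi(e)$ commutes with $r_1,\ldots,r_y$ and with all $r_{kl}$ for $k,l>2y$. The subspace of $H$ orthogonal to these vectors has basis $r_1,\ldots,r_y$. So $\phi(e)$ is a linear combination of square-free monomials in the commuting elements $r_1,\ldots,r_y$.

Write $\phi(e)=\phi_0+\phi_1r_1$, where $\phi_0$ and $\phi_1$ do not involve $r_1$. The element $1+(1,n)+(2,n)$ kills $e$, and $r_{12}+r_{2n}+r_{1n}=0$. Hence $\phi_0=0$. The same argument applies to each $r_i$, so $\phi(e)=\alpha\,r_1\cdots r_y$ for some $\alpha\in\F$.

The element $1+(2,3)+(2,4)$ also kills $e$, which gives
\[\alpha\,(r_{12}r_{34}+r_{13}r_{24}+r_{14}r_{23})\,r_3\cdots r_y=0.\]
Let $w\in H$ be the image of $v_1+v_2+v_3+v_4$. Then $w^2=0$ and $w=r_{12}+r_{13}+r_{14}$. So the bracket equals $\sum_{k=2}^4r_{1k}(w+r_{1k})=w^2+3=1$. As the $r_i$ are invertible, $\alpha=0$.
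\end{proof}

\begin{thm}\label{vanish}
If $n\equiv 0\Md 4$ and $y\in I_n$, then
\[[D^{(n-y,y)}\otimes B_n]=[D_{n,y}]+2[D_{n,y-1}].\]
\end{thm}

\begin{proof}
Let $X=D^{(n-y,y)}\otimes B_n$. By Lemma \ref{spin}, $[X]\leq Z_{n,y}+Z_{n,y-1}$. Since $n-2y\geq 6$, Theorem \ref{T0} shows that each composition factor of $X$ is $B_n$ or some $D_{n,b}$.

By Theorem \ref{link}, $[X:D_{n,b}]$ is the coefficient of $\tau_{n-2y}$ in $\br1f_{D_{n,b}}$. Note that $n-2y\equiv 2\Md 4$. We use Theorem \ref{columns} and \eqref{E3}. If $b$ is odd and $n-2b=4j+6$, then
\[\br1f_{D_{n,b}}=\br1^2\br2(\br2+2)\tau_j^{(4)}=\tau_{4j+6}+2\tau_{4j+4}.\]
If $b$ is even and $n-2b=4j+8$, then
\[\br1f_{D_{n,b}}=2\br1^2\br2(\br2+\br4)\tau_j^{(4)}=2\tau_{4j+6}+2\br1^2\br2(\br1\tau_j)^{(4)},\]
and the last term is a sum of characters $\tau_{4k+4}$. Therefore
\[[X]=[D_{n,y}]+2[D_{n,y-1}]+d[B_n]\]
for some $d\geq 0$. It remains to show that $d=0$.

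We pass to the alternating group $\A_n$. By Benson's splitting criterion \cite[Theorem 1.1]{ben}, $B_n\da_{\A_n}=V_+\oplus V_-$ with $V_\pm$ irreducible. By the same criterion $D_{n,y-1}\da_{\A_n}$ is irreducible, because both parts of $(n-y+1,y-1)$ are congruent to 2 modulo 4. Let $Y=D^{(n-y,y)}\da_{\A_n}\otimes V_+$, so that $Y\ua^{\s_n}\cong X$.

Let $E$ be an irreducible $\A_n$-module lying under an irreducible $\s_n$-module $D$. Then $[E\ua^{\s_n}]$ is $[D]$ if $D$ splits on $\A_n$, and it is $2[D]$ otherwise. So $Y$ has exactly one composition factor lying under $D_{n,y}$, exactly one lying under $D_{n,y-1}$, and $d$ of the form $V_\pm$.

For an $\A_n$-module $W$, let $W^\circ$ be its dual if $V_+$ is self-dual. Otherwise let $W^\circ$ be its dual twisted by a transposition. In both cases $Y^\circ\cong Y$. If $E$ is irreducible, then $E$ and $E^\circ$ lie under the same $\s_n$-module. So each of the two composition factors $E\not\cong V_\pm$ of $Y$ has multiplicity 1 and satisfies $E^\circ\cong E$. If such an $E$ is a submodule of $Y$, then the composition $E\to Y\cong Y^\circ\to E^\circ$ is non-zero by multiplicity 1. Thus $E$ is a direct summand of $Y$.

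Suppose that $d>0$. Choose an indecomposable summand of $Y$ which has $V_+$ or $V_-$ as a composition factor. By the previous paragraph, its irreducible submodules are of the form $V_\pm$. Inducing to $\s_n$, we find that $B_n$ embeds in $X$. This contradicts Lemma \ref{hom}.
\end{proof}

From now on we write $z_{n,a}:=[Z_{n,a}:B_n]$. For $n$ even, put $j(a):=(n-2a-6)/4$.

\begin{lemma}\label{pos}
Let $n\geq 4$ be even and let $J$ be the set of all $a$ with $0\leq a<n/2$ and $a\equiv n/2-1\Md 2$. There are integers $k_a\geq 0$ for $a\in J$ such that, with $k_a:=0$ for $a<0$,
\[z_{n,a}=k_a+k_{a-2}\qquad(a\in J).\]
If $n\equiv 0\Md 4$, they can be chosen so that $k_a=0$ for all $a\in I_n$.
\end{lemma}

\begin{proof}
Let $d_y=[D^{(n-y,y)}\otimes B_n:B_n]$. By Theorem \ref{link}, $f_{B_n}=\sum_yd_y\tau_{n-2y}/\br1$. The numbers $z_{n,a}$ with $a\in J$ are the coefficients of the characters $\chi_{4i+1}$ in $f_{B_n}$.

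We have $\tau_2/\br1=\chi_1$. By \eqref{E3}, $\tau_{4j+4}/\br1$ is a sum of characters $\chi_{4i+3}$, and $\tau_{4j+6}/\br1=\br1\br2^2\tau_j^{(4)}$. Put $k_{n/2-1}:=d_{n/2-1}$. Define the other $k_a$ by
\[\sum_{y\in J,\ y\leq n/2-3}d_y\tau_{j(y)}=\sum_{a\in J,\ a\leq n/2-3}k_a\chi_{j(a)}.\]
These integers are non-negative. The first statement follows since
\[\br1\br2^2\chi_{j(a)}^{(4)}=\chi_{n-2a-1}+\chi_{n-2(a+2)-1}.\]
If $\chi_{j(a)}$ occurs in $\tau_{j(y)}$, then $a\equiv y\Md 4$. So the second statement follows from Theorem \ref{vanish}.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s7}

Write $n-2b=4j+8$ and let $D=D_{n,b}$. By Theorem \ref{columns} and \eqref{E3},
\[f_D=2\br3\tau_{4j+4}.\]
James' formula and \eqref{E1} give
\[\tau_{4j+4}=\sum_mg_{n-2b-3,m}\,\chi_{n-2b-4-2m}.\]
By \eqref{E3}, $\tau_{4j+4}$ is a sum of terms $\chi_{4i+4}+\chi_{4i+2}$ with $i\geq 0$. So only characters $\chi_r$ with $r\geq 2$ occur, and for these $\br3\chi_r=\chi_{r+3}+\chi_{r-3}$. Hence
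\[f_D=2\sum_mg_{n-2b-3,m}\,(\chi_{n-2(b+m)-1}+\chi_{n-2(b+m+3)-1}).\]
As $n$ is even, the coefficient of $\chi_{n-2a-1}$ in $f_D$ is $[S((n-a,a),\eps):D]$. This proves the theorem.

\section{Proof of Theorem \ref{t2}}\label{s8}

We always have $z_{m,0}=1$. By Lemma \ref{blocks}, $z_{m,a}=0$ unless $4$ divides $m$ or $a(m-a)$. So for $m\not\equiv 0\Md 4$, the theorem in degree $m$ says that
\begin{equation}\label{E5}
z_{m,a}=2\quad\text{whenever }1\leq a<m/2\text{ and }4\mid a(m-a).
\end{equation}
This holds vacuously for $m\leq 3$. We fix $n\geq 4$ with $n\equiv 0\Md 4$ and assume \eqref{E5} for $m=n-1$. We will prove the theorem in degrees $n$, $n+1$, $n+2$ and $n+3$.

Let $m\geq 4$, and let $S((m-a,a),\eps)$ lie in the block of $B_m$. We compute the multiplicity of $B_{m-1}$ in $Z_{m,a}\da$ in two ways. By Lemma \ref{spin}, which also gives $[B_m\da]=c_m[B_{m-1}]$, we obtain
\begin{equation}\label{E6}
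z_{m,a}=z_{m-1,a}+z_{m-1,a-1}-\frac1{c_m}\sum_{D\not\cong B_m}[Z_{m,a}:D]\,[D\da:B_{m-1}].
\end{equation}
Lemma \ref{res}(i) restricts the modules $D$ which can contribute to the sum. For $b\in I_n$ put
\[u_b:=[D_{n,b}\da:B_{n-1}],\qquad v_b:=[D_{n+1,b+1}\da:B_n].\]
Throughout the proof, $j(b)=(n-2b-6)/4$.

\medskip
\noindent{\bf Degree $n$.} For $0\leq a<n/2$ let $w_a:=z_{n-1,a}+z_{n-1,a-1}$. By assumption $w_0=w_1=1$, and for $a\geq 2$
\[w_a=\begin{cases}4&\text{if }a\equiv 0\Md 4,\\2&\text{if }a\text{ is odd},\\0&\text{if }a\equiv 2\Md 4.\end{cases}\]
Define integers $\si_b$ by
\[U:=\sum_{b\in I_n}u_b\tau_{j(b)}=\sum_{b\in I_n}\si_b\chi_{j(b)},\]
and put $\si_b:=0$ for $b\notin I_n$. By Theorem \ref{columns},
\[\sum_{b\in I_n}u_bf_{D_{n,b}}=\br1^3\br2U^{(4)}=\sum_{b\in I_n}\si_b(\chi_{n-2b-1}+2\chi_{n-2b-3}+\chi_{n-2b-5}).\]
So \eqref{E6} becomes
\begin{equation}\label{E7}
z_{n,a}=w_a-\si_a-2\si_{a-1}-\si_{a-2}.
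\end{equation}
Let $k_a$ be as in Lemma \ref{pos}. For odd $a$, equation \eqref{E7} reads
\[(k_a+\si_a)+(k_{a-2}+\si_{a-2})=w_a.\]
By induction on $a$, we get $k_a+\si_a=1$ for all odd $a$ with $1\leq a<n/2$. Since $k_b=0$ for $b\in I_n$, it follows that
\begin{equation}\label{E8}
\si_b=1\quad\text{for all }b\in I_n.
\end{equation}

We substitute this in \eqref{E7}. If $a\equiv 2\Md 4$, then $z_{n,a}=0$. If $a>0$ and $a\equiv 0\Md 4$, then $a-1\in I_n$, so $z_{n,a}=2$. Also $z_{n,1}=1$. If $a\geq 3$ is odd, then exactly one of $a$ and $a-2$ lies in $I_n$, and so $z_{n,a}=1$, with one exception. When $a=n/2-1\equiv 3\Md 4$, neither lies in $I_n$, and $z_{n,a}=2$. This proves part (iii) of the theorem in degree $n$.

\medskip
\noindent{\bf An upper bound in degree $n+1$.} By \eqref{E8}, either $I_n$ is empty or $U=\theta_{j(3)}$. So $u_b\in\{0,1\}$ for all $b\in I_n$, by Lemma \ref{free}. By Lemma \ref{res}(ii), $v_b\equiv u_b\Md 2$. Hence $v_b\geq u_b$.

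By Theorem \ref{columns} and \eqref{E8},
\[\sum_{b\in I_n}u_bf_{D_{n+1,b+1}}=2\br1^2\br2U^{(4)}=2\sum_{b\in I_n}(\chi_{n-2(b+1)}+\chi_{n-2(b+2)}).\]
Let $1\leq a\leq n/2$ with $a\equiv 0$ or $1\Md 4$. Since $c_{n+1}=2$ and $v_b\geq u_b$, equation \eqref{E6} gives
\[z_{n+1,a}\leq z_{n,a}+z_{n,a-1}-\si_{a-1}-\si_{a-2}.\]
The right-hand side is $1+1$ if $a=1$, and it is $0+2$ if $a=n/2$. In all other cases it is $3-1$. Therefore
\begin{equation}\label{E9}
z_{n+1,a}\leq 2.
\end{equation}

\medskip
\noindent{\bf Degrees $n+1$ and $n+2$.} For $m=n+2$ the sum in \eqref{E6} vanishes, by Lemma \ref{res}(i). So, for $a$ even with $2\leq a\leq n/2$, Lemma \ref{blocks} gives
\begin{equation}\label{E10}
z_{n+2,a}=\begin{cases}z_{n+1,a}&\text{if }a\equiv 0\Md 4,\\z_{n+1,a-1}&\text{if }a\equiv 2\Md 4.\end{cases}
\end{equation}
Every $z_{n+1,a'}$ with $1\leq a'\leq n/2$ and $a'\equiv 0$ or $1\Md 4$ occurs on the right-hand side. These numbers are even, by the definition of $Z_{n+1,a'}$.

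Now apply Lemma \ref{pos} in degree $n+2$. It gives integers $k'_a\geq 0$, for $a$ even, with $z_{n+2,a}=k'_a+k'_{a-2}$. We have $k'_0=z_{n+2,0}=1$, and $k'_a+k'_{a-2}$ is even for $a\geq 2$. So all the $k'_a$ with $a\geq 0$ are odd, and hence $z_{n+2,a}\geq 2$ for all even $a$ with $2\leq a\leq n/2$. Together with \eqref{E9} and \eqref{E10}, this proves \eqref{E5} for $m=n+1$ and for $m=n+2$.

\medskip
\noindent{\bf Degree $n+3$.} The sum in \eqref{E6} vanishes again. Let $1\leq a\leq n/2+1$. If $a\equiv 0\Md 4$, then $a\leq n/2$ and $z_{n+3,a}=z_{n+2,a}=2$. If $a\equiv 3\Md 4$, then $z_{n+3,a}=z_{n+2,a-1}=2$. This is \eqref{E5} for $m=n+3$, which completes the induction.

\end{document}
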